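# A short proof of the singular Bohr–Sommerfeld rules for 2D integrable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the quantisation rules of Colin de Verdière and Vũ Ngọc for two commuting semi-classical operators near a fibre with transversally hyperbolic critical circles. The rules are obtained to all orders, for direct and reverse circles, together with the first two terms of the holonomy. Besides the usual WKB calculus, the proof uses Taylor's formula, a recurrence on Hermite coefficients, and the fact that a certain $2\times2$ matrix has no zero entry.

**Mathematical classification**: 81Q20 - 35S30 - 37J35 - 58J40

## Introduction

Let $\hat H_1,\hat H_2$ be commuting $h$-pseudo-differential operators on a surface $X$, with real principal symbols $F=(H_1,H_2)$. When the fibre $\Lambda=F^{-1}(0)$ is a regular torus, the Bohr–Sommerfeld rules decide whether the system $\hat H_1u=O(h^\infty)$, $\hat H_2u=O(h^\infty)$ can be solved. Colin de Verdière and Vũ Ngọc [CV] found the corresponding rules when $\Lambda$ contains hyperbolic critical circles. The first rule quantises the orbits of a circle action on $\Lambda$. The second is a linear system on the graph $G=\Lambda/S^1$. Their main result is Theorem 2.7 of the preprint version of [CV], together with the statements on the global quantum number and on the holonomy that precede it. It is proved below as Theorem 2.6, Proposition 2.7 and Theorem 2.8.

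The original proof constructs a periodic Hamiltonian near $\Lambda$, then a classical and a quantum normal form around each whole critical circle. This requires an equivariant version of the isochore Morse lemma [CVe] and a cohomological equation at a saddle, with its flat remainders. The local solutions are taken from Colin de Verdière and Parisse [CP1]. The holonomy is computed as a limit from regular tori, by further normal forms and Stirling's formula. The treatments of one degree of freedom in [CP2] and [LF] also rest on a full normal form and on [CP1]. I know of no other proof for two degrees of freedom.

None of these steps is used here. They are replaced by four observations.

1. Only the equations need a normal form, so we may multiply them by elliptic factors. The ordinary Morse lemma and Taylor's formula then suffice, near a single point.
2. In the Hermite basis the model equation is a three-term recurrence. It shows at once that a microlocal solution is determined by two numbers.
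3. The connection matrix has no zero entry. This forces the monodromy along a critical circle to be scalar, up to an exchange of branches, and replaces all the semi-global constructions.
4. The principal symbols on the four branches at a critical point are explicit. The regularised action and Maslov index can be read off from them on $\Lambda$ itself.

Several ingredients come from earlier work. The statements, the standard bases and the singular invariants are those of [CP2] and [CV], and the use of a sheaf of solutions follows [V1]. The circle action goes back to Fomenko and to Zung [Z]. Normal forms up to elliptic factors are the point of view of Colin de Verdière [C], and appear for homogeneous operators in Hanges [H]. The recurrence is the power series form of the model equation in the Bargmann representation, studied by Nonnenmacher and Voros [NV]. I have not seen it used to count microlocal solutions. A different approach to that count, by energy estimates, is in [BFRZ].

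The paper [CV] also describes the joint spectrum in a fixed neighbourhood of the critical value. That further result is not reproved here. As in their main theorem, spectral parameters may vary in a window of size $O(h)$.

## 1 Classics

This section provides a chart at each critical point and a circle action on $\Lambda$. We assume that $\{H_1,H_2\}=0$, that $F$ is proper, that $\Lambda$ is connected, and that $dH_1\ne0$ on $\Lambda$. The critical set $\gamma$ of $F$ in $\Lambda$ is assumed non-empty. At each of its points, the restriction of $H_2$ to a Poincaré section of the flow of $H_1$ is assumed to have a non-degenerate saddle.

### 1.1 Notations

The Liouville form is $\alpha$, and $\omega=d\alpha$. The Hamiltonian field of $H_i$ is $\mathcal X_i$, with signs such that $\mathcal X_\xi=\partial_x$. The joint flow is $\varphi_t$, $t\in\mathbb R^2$.

### 1.2 Topology of $\Lambda$

**Lemma 1.1.** *Each $m\in\gamma$ is the centre of a canonical chart $(x,y,\xi,\eta)$ in which*
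$$H_1=\xi,\qquad H_2=\sigma(y,\eta)\,y\eta+\xi\,\lambda(\xi,y,\eta),\qquad \sigma>0. \tag{1}$$

*Proof.* The Darboux–Carathéodory theorem gives a chart with $H_1=\xi$. Then $H_2$ does not depend on $x$. By the Morse lemma, $H_2|_{\xi=0}$ is a product $g_1g_2$ of two functions vanishing at the origin of the $(y,\eta)$-plane, with independent differentials. Choose canonical coordinates in this plane with $y=g_1$. The curve $g_2=0$ is a graph $\eta=\phi(y)$, and we replace $\eta$ by $\eta-\phi(y)$. Now $g_1g_2=\sigma y\eta$ with $\sigma(0)\neq0$. If $\sigma(0)<0$, apply $(y,\eta)\mapsto(\eta,-y)$. ∎

We call such a chart *adapted*. In it, $\Lambda$ is the union of the Lagrangian sheets $L^+=\{\xi=\eta=0\}$ and $L^-=\{\xi=y=0\}$, which meet along $\gamma$. Removing $\gamma$ leaves four *branches*:
$$I_1,I_2=L^+\cap\{\pm y>0\},\qquad I_3,I_4=L^-\cap\{\pm\eta>0\}.$$
Their cyclic order is $(1,3,2,4)$.

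By compactness, $\gamma$ is a finite union of periodic orbits $\gamma_j$ of $\mathcal X_1$. On $\gamma_j$ we have $\mathcal X_2=\lambda_j\mathcal X_1$ with $\lambda_j=\lambda(0)$ constant. The number $\sigma_j=\sigma(0)$ is the square root of the absolute value of the transversal Hessian determinant of $H_2$. For $K=H_2-\lambda_jH_1$, formula (1) gives
$$\mathcal X_K=\sigma y\,\partial_y+(\lambda-\lambda_j)\partial_x\ \text{ on }L^+,\qquad \mathcal X_K=-\sigma\eta\,\partial_\eta+(\lambda-\lambda_j)\partial_x\ \text{ on }L^-. \tag{2}$$
So $L^+$ is unstable and $L^-$ is stable for $\mathcal X_K$. The labelling of the branches is therefore intrinsic, up to the exchange $k\mapsto\bar k$ that swaps $1$ with $2$ and $3$ with $4$.

### 1.3 A periodic flow on $\Lambda$

**Proposition 1.2.** *There are constants $a,b$ such that the flow of $\mathcal X_p=a\mathcal X_1+b\mathcal X_2$ is a $2\pi$-periodic circle action on $\Lambda$, free outside $\gamma$. The components of $\Lambda\setminus\gamma$ are cylinders, and $G=\Lambda/S^1$ is a finite graph with vertices $\gamma_j$. The minimal period on $\gamma_j$ is $2\pi/\nu_j$, where either*

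- *$\nu_j=1$ (direct case), and the vertex has degree 4; or*
- *$\nu_j=2$ (reverse case), and the vertex has degree 2. The half turn then sends $I_k$ to $I_{\bar k}$, and on $L^+$ it sends $y$ to $-y+o(y)$ as one approaches a point of $\gamma_j$.*

*Proof.* Fix $m\in\gamma_j$. By (2), $\mathcal X_K/y$ on $L^+$ and $\mathcal X_K/\eta$ on $L^-$ are smooth fields transverse to $\gamma$. Their integral curves $C^\pm$ through $m$ are the local unstable and stable curves of the point $m$. They are thus preserved by the stabiliser of $m$, which is $\mathbb Z(t_j,0)+\mathbb R(-\lambda_j,1)$, where $t_j$ is the period of $\gamma_j$.

The tangent lines of $C^\pm$ span a symplectic plane, so an element $t$ of the stabiliser multiplies them by $c(t)^{\pm1}$. Here $c$ is a real character, and $c(-s\lambda_j,s)=e^{s\sigma_j}$. Hence $\ker c=\mathbb Z\tau_j$, with $\tau_j\in(\nu_jt_j,0)+\mathbb R(-\lambda_j,1)$, where $\nu_j=1$ if $c(t_j,0)>0$ and $\nu_j=2$ otherwise. In the second case $c(\tau_j/2)=-1$.

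Each half of $C^\pm$ lies in one orbit of $\mathcal X_K$. The map $\varphi_{\tau_j}$ preserves this orbit and commutes with the flow, so it acts there as the flow at some time $s$. Its derivative at $m$ is $e^{\pm s\sigma_j}=1$, so $s=0$. Conversely, if $\varphi_t$ fixes a half of $C^\pm$ pointwise, then it fixes $m$ and $c(t)=1$. Thus all $\mathbb R^2$-orbits in $\Lambda\setminus\gamma$ adjacent to $\gamma_j$ have stabiliser $\mathbb Z\tau_j$.

Each component of $\Lambda\setminus\gamma$ is an $\mathbb R^2$-orbit. Since $\Lambda$ is connected, each is adjacent to some $\gamma_j$, and all the groups $\mathbb Z\tau_j$ coincide. Let $2\pi(a,b)$ be a generator. The components are cylinders $\mathbb R^2/\mathbb Z\tau_j$, whose quotients by $S^1$ are open intervals. Near a vertex, the compact space $G$ is the cross $C^+\cup C^-$, divided by $\varphi_{\tau_j/2}$ when $\nu_j=2$. ∎

*Remark.* In [CV] the sign of $(a,b)$ is such that $a+b\lambda_j>0$ for all $j$. The flow of $aH_2-bH_1$ then orients $G$, with $I_1,I_2$ leaving each vertex. We shall not need the signs of the $a+b\lambda_j$ to agree.

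## 2 Semi-classics

We now study the system
$$\hat H_1u\equiv0,\qquad \hat H_2u\equiv0, \tag{3}$$
where $\equiv$ means microlocal equality modulo $O(h^\infty)$, and $u$ is microlocally $O(h^{-N})$ for some $N$. The operators are classical, act on half-densities, and need not be self-adjoint. Their sub-principal symbols $r_1,r_2$ define a 1-form $\kappa$ on $\Lambda\setminus\gamma$ by $\kappa(\mathcal X_i)=-r_i$.

Let $\mathbb C_h$ be the ring of functions of $h$ of polynomial growth in $1/h$, modulo $O(h^\infty)$. Solutions of (3) vanish off $\Lambda$ by ellipticity. Their germs form a sheaf $\mathfrak L$ of $\mathbb C_h$-modules on $\Lambda$, whose sections are glued into actual solutions by a microlocal partition of unity. A solution $u$, or a vector over $\mathbb C_h$, is *non-trivial* if $cu=0$ implies $c=0$ in $\mathbb C_h$. All series below are constructed for $h\in(0,1]$. In Theorems 2.6 and 2.8, $h$ may then be restricted to any set accumulating at $0$.

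Besides the pseudo-differential calculus, we use the following textbook facts.

**(a)** A germ of canonical transformation is quantised by a microlocally unitary Fourier integral operator, for which Egorov's theorem holds [Zw].

**(b)** Call *WKB state* a classical Lagrangian distribution of order 0 with non-vanishing principal symbol [D, BW, GS]. It has a phase, which is a primitive of $\alpha$ on its Lagrangian. Its symbol is a half-density with values in the Keller–Maslov bundle. This is a flat line bundle defined over the Lagrangian planes of $T^*X$, with holonomy $e^{i\pi\mu/2}$, where $\mu$ is the Maslov index. (An orbit of the one-dimensional harmonic oscillator has $\mu=-2$.) On $\Lambda\setminus\gamma$, write the symbol as $f\,|dt_1dt_2|^{1/2}$, where $t_1,t_2$ are the flow times. If the state solves (3), then $\nabla f=i\kappa f$.

**(c)** An elliptic Fourier integral operator $U$ of order 0, defined on a ball, maps WKB states to WKB states. It adds a smooth function $S_U$ to the phase and multiplies the transported symbol by a smooth non-vanishing function $w_U$, for a flat identification of the Maslov bundles. These three data are defined over the whole ball and do not depend on the Lagrangian [D, GS].

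**(d)** Let $N$ be the harmonic oscillator on $\mathbb R^2$, with symbol $|z|^2/2$, and let $\chi\in C_0^\infty(\mathbb R)$. Then $\chi(N)$ is a pseudo-differential operator with principal symbol $\chi(|z|^2/2)$, microsupported in the support of this function [DS, Chapter 8].

A *WKB constant* is an element of $\mathbb C_h$ of the form $\exp\big(\frac ih\sum_{k\ge0}c_kh^k\big)$ with $c_0$ real.

### 2.1 The microlocal normal form

Let $\mathrm{Op}$ denote Weyl quantisation, and let $Q=\mathrm{Op}(y\eta)=\frac hi(y\partial_y+\frac12)$.

**Proposition 2.1.** *At $m\in\gamma$ there are an elliptic Fourier integral operator $U$ quantising an adapted chart, and a series $\epsilon\sim\sum_{k\ge0}\epsilon^{(k)}h^k$, such that $u=Uv$ solves (3) if and only if*
$$hD_xv\equiv0,\qquad (Q-h\epsilon)v\equiv0. \tag{4}$$
*At a regular point of $\Lambda$ the same holds for a chart with $F=(\xi,\eta)$ and the system $hD_xv\equiv hD_yv\equiv0$.*

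*Proof.* 1. This step is classical. By (a) we may assume that $\hat H_1=hD_x+h\,\mathrm{Op}(r)$. The equation $\hat H_1\mathrm{Op}(c)=\mathrm{Op}(c)\,hD_x$ reads $\partial_xc=-i\,r\#c$. At each order in $h$ this is a linear differential equation in $x$, which we solve with $c|_{x=0}=1$. After conjugation by $\mathrm{Op}(c)$, we have $\hat H_1=hD_x$.

Since $\hat H_2$ commutes with $hD_x$, its full symbol does not depend on $x$. Restricting it to $\xi=0$ gives $\hat H_2=P+R\,hD_x$, where $P$ acts on $y$ alone. So we may replace $\hat H_2$ by $P$. Operators in $y$ commute with $hD_x$, hence we may also multiply $P$ on both sides by elliptic operators in $y$. At a regular point, we conclude by repeating this step for $P$.

2. At a critical point, $P$ has principal symbol $\sigma y\eta$. Multiplying on both sides by $\mathrm{Op}(\sigma^{-1/2})$, we get $P=Q+O(h)$. Suppose that, for some $k\geq1$,
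$$P=Q-h\epsilon+h^k\,\mathrm{Op}(r)+O(h^{k+1}).$$
By Taylor's formula,
$$r=r(0,0)+y\,r_+(y)+\eta\,r_-(\eta)+y\eta\,g(y,\eta)$$
with smooth $r_\pm$ and $g$. Put $\phi=\int_0^yr_+-\int_0^\eta r_-$, so that $\{y\eta,\phi\}=y\phi_y-\eta\phi_\eta=yr_++\eta r_-$. Let
$$C_\pm=\mathrm{Op}\big(\exp(-\tfrac12h^kg\pm ih^{k-1}\phi)\big).$$
Modulo $O(h^{k+1})$, we have $C_+C_-=1-h^k\mathrm{Op}(g)$ and $C_+[Q,C_-]=-h^k\mathrm{Op}(\{y\eta,\phi\})$. Hence
$$C_+PC_-=Q-h\epsilon+h^kr(0,0)+O(h^{k+1}).$$
We absorb $r(0,0)$ into $\epsilon$ and continue. All steps take place on one fixed box, and $C_\pm=1+O(h^{k-1})$. Borel summation ends the proof. ∎

*Remark.* Suppose that the $\hat H_i$ are formally self-adjoint. In step 1 we may replace $A=\mathrm{Op}(c)$ by the unitary operator $A(A^*A)^{-1/2}$. In step 2, $r$ is then real and $C_+=C_-^*$. Hence $\epsilon$ is real.

### 2.2 Microlocal solutions

Let $\psi_k$ be the normalised semi-classical Hermite functions. For $v$ cut off microlocally near the origin, put $c_{l,k}=\langle v,\psi_l(x)\psi_k(y)\rangle$. By (d), $v\equiv0$ at the origin if and only if, for some $d>0$, we have $c_{l,k}=O(h^\infty)$ uniformly for $l+k\le d/h$. In particular, each $c_{l,k}\in\mathbb C_h$ depends only on the germ of $v$.

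**Lemma 2.2.** *A germ of solution of (4) at the origin is determined by $c_{0,0}$ and $c_{0,1}$. A germ of solution of $hD_xv\equiv hD_yv\equiv0$ is determined by $c_{0,0}$.*

*Proof.* In terms of the annihilation operators, $hD_x=-i\sqrt{h/2}\,(\mathsf a_x-\mathsf a_x^*)$ and $Q=\frac h{2i}(\mathsf a_y^2-\mathsf a_y^{*2})$. So (4) gives
$$\sqrt{l+1}\,c_{l+1,k}=\sqrt l\,c_{l-1,k},$$
$$\sqrt{(k+1)(k+2)}\,c_{l,k+2}=\sqrt{k(k-1)}\,c_{l,k-2}+2i\epsilon\,c_{l,k},$$
with errors that are uniformly $O(h^\infty)$ in a range $l+k\le d/h$.

Suppose that $c_{0,0}$ and $c_{0,1}$ are $O(h^\infty)$, and let $M_k=\max_{k'\le k}|c_{0,k'}|$. The second relation yields
$$M_{k+2}\le\Big(1+\frac{2|\epsilon|}{k+1}\Big)M_{k+1}+O(h^\infty).$$
The product of these factors over $k\le d/h$ is $O(h^{-C})$, because $\epsilon$ is bounded. So all the $c_{0,k}$ in the range are uniformly $O(h^\infty)$. By the first relation, so are all the $c_{l,k}$. For the second statement, use the first relation in both variables. ∎

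At a regular point, the solutions of the model are thus the constants. Hence $\mathfrak L$ is locally free of rank 1 on $\Lambda\setminus\gamma$, generated by the WKB states $U1$. Applying $U^{-1}$ shows that any two WKB solutions differ by a WKB constant.

At $m\in\gamma_j$, put $\beta=\frac12+i\epsilon$, and let $\mathcal F_h$ be the unitary $h$-Fourier transform in $y$. On the four branches we have the WKB solutions
$$e_1,e_2=U\,|y|^{\beta-1}\ \text{ on }I_1,I_2,\qquad e_3,e_4=U\,\mathcal F_h^{-1}|\eta|^{-\beta}\ \text{ on }I_3,I_4.$$
Define
$$T(\epsilon)=\begin{pmatrix}\zeta^+&\zeta^-\\ \zeta^-&\zeta^+\end{pmatrix},\qquad \zeta^\pm=\frac{\Gamma(\beta)\,h^\beta}{\sqrt{2\pi h}}\,e^{\mp i\pi\beta/2}.$$
We assume that $\beta^{(0)}=\frac12+i\epsilon^{(0)}$ is not a pole of $\Gamma$. Then the $\zeta^\pm$ are units of $\mathbb C_h$. The poles cannot occur for self-adjoint operators, and they are treated in the remark after Lemma 2.5.

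**Proposition 2.3.** *The solutions $x_ke_k$ on $I_k$, $k=1,\dots,4$, are the restrictions of a germ of solution at $m$ if and only if*
$$\binom{x_3}{x_4}=T(\epsilon)\binom{x_1}{x_2}. \tag{5}$$
*This germ is unique, and equals $U(x_1y_+^{\beta-1}+x_2y_-^{\beta-1})$.*

*Proof.* The homogeneous distributions $y_\pm^{\beta-1}$ solve (4). We have
$$\int y_+^{s-1}e^{-y^2/2h}\,dy=\tfrac12(2h)^{s/2}\,\Gamma(s/2).$$
Take $s=\beta$ and $s=\beta+1$. The pair $(c_{0,0},c_{0,1})$ is then (unit, 0) for $y_+^{\beta-1}+y_-^{\beta-1}$, and (0, unit) for $y_+^{\beta-1}-y_-^{\beta-1}$. By Lemma 2.2, the $y_\pm^{\beta-1}$ form a basis of the germs of solutions.

Finally, Euler's integral shows that $\mathcal F_h\,y_\pm^{\beta-1}$ equals $\zeta^+|\eta|^{-\beta}$ for $\pm\eta>0$, and $\zeta^-|\eta|^{-\beta}$ for $\pm\eta<0$. This is (5). ∎

Let $\mathfrak m^+$ and $\mathfrak m^-$ be the flat frames of the Maslov bundle given by the representations in $(x,y)$ and in $(x,\eta)$. Each is defined on the Lagrangian planes that are graphs over these variables. The stationary phase formula for $\mathcal F_h$ says that
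$$\mathfrak m^+=e^{i\frac\pi4\operatorname{sgn}\vartheta}\,\mathfrak m^-\quad\text{on the plane }\{d\xi=0,\ d\eta=\vartheta\,dy\},\ \ \vartheta\ne0. \tag{6}$$

**Lemma 2.4.** *The four states $e_k$ have phase $S_U$. There is a smooth non-vanishing function $w$ on the chart such that their symbols are*
$$f_{1},f_2=w\,|y|^{i\epsilon^{(0)}}\,\mathfrak m^+,\qquad f_3,f_4=w\,|\eta|^{-i\epsilon^{(0)}}\,\mathfrak m^-. \tag{7}$$
*Moreover,*
$$\epsilon^{(0)}=\frac{\lambda_jr_1-r_2}{\sigma_j}\,(m). \tag{8}$$

*Proof.* The model states have phase 0. By (1), the density $|dt_1dt_2|$ is $|dx\,dy|/\sigma|y|$ on $L^+$ and $|dx\,d\eta|/\sigma|\eta|$ on $L^-$. So (c) gives (7), with $w=w_U\sqrt\sigma$. The transport equation in (b) now reads
$$\kappa=-i\,d\log w+\epsilon^{(0)}d\ln|y|\ \text{ on }L^+,\qquad \kappa=-i\,d\log w-\epsilon^{(0)}d\ln|\eta|\ \text{ on }L^-. \tag{9}$$
Evaluate the first identity on $\mathcal X_K$ and let the point tend to $m$. By (2) we get $\lambda_jr_1-r_2=\epsilon^{(0)}\sigma_j$. ∎

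**Definition.** A *standard basis* at $m$ is a choice of generators of $\mathfrak L$ on the four branches for which the extension condition at $m$ is (5), for some series $\epsilon$ with first term (8).

The $e_k$ form a standard basis. By the symmetry of $T$, the notion is not affected by the relabelling $k\mapsto\bar k$.

**Lemma 2.5.** *The series $\epsilon$ is unique, and a standard basis is unique up to one common factor.*

*Proof.* Let $e_k'=c_ke_k$ be a standard basis with series $\epsilon'$. Index the rows of $T$ by $k=3,4$ and its columns by $l=1,2$. Then
$$T(\epsilon')_{kl}=T(\epsilon)_{kl}\,c_l/c_k.$$
All the entries are units, so the two matrices have the same cross-ratio $(\zeta^+/\zeta^-)^2=-e^{2\pi\epsilon}$. As $\epsilon$ and $\epsilon'$ have the same first term, they are equal. It follows that $c_k=c_l$ for all such $k$ and $l$. ∎

*Remark.* If $\beta^{(0)}$ is a pole of $\Gamma$, use the basis $\mathcal F_h^{-1}\eta_\pm^{-\beta}$ in the proof of Proposition 2.3. The same computation applies, since $\mathcal F_h\psi_k=(-i)^k\psi_k$. Condition (5) becomes $(x_1,x_2)=T^{-1}(x_3,x_4)$, with $T^{-1}$ continued analytically. Its entries $(2\pi h)^{-1/2}\Gamma(1-\beta)h^{1-\beta}e^{\pm i\pi(1-\beta)/2}$ are again units. All the statements then hold, with the same proofs, provided that the equations at this vertex are read in the inverse direction.

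The model is invariant under translation in $x$, so one operator $U$ gives a standard basis along a whole arc of $\gamma_j$. By Lemma 2.5, $\epsilon$ is therefore constant along $\gamma_j$, and standard bases can be continued along $\gamma_j$. We write $\epsilon_{2,j}=\epsilon$ and $T_j=T(\epsilon_{2,j})$.

**Theorem 2.6 (The first rule).** *There is a series $\epsilon_1$ such that the monodromy of $\mathfrak L$ along every regular $S^1$-orbit $\delta$ is $e^{2\pi i\epsilon_1/h}$, and*
$$\epsilon_1=\frac1{2\pi}\int_\delta\alpha+h\Big(\frac1{2\pi}\int_\delta\kappa+\frac{\mu(\delta)}4\Big)+O(h^2). \tag{10}$$
*The system (3) has a non-trivial solution near a given $S^1$-orbit, regular or critical, if and only if*
$$\epsilon_1=hn+O(h^\infty),\qquad n=n(h)\in\mathbb Z. \tag{11}$$
*In that case, the solutions near $\gamma_j$ form a free module of rank $2/\nu_j$. Condition (11) is necessary for a non-trivial solution near $\Lambda$.*

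*Proof.* By (b), the monodromy along $\delta$ is a WKB constant $e^{2\pi i\epsilon_1/h}$ satisfying (10). The series $\epsilon_1$ is constant on each cylinder. Since $G$ is connected, it is enough to compare the cylinders adjacent to one $\gamma_j$.

1. *The two terms in (10) agree.* The integrals $\int_\delta\alpha$ and $\int_\delta\kappa=-\int_0^{2\pi}(ar_1+br_2)\,dt$ extend to continuous functions on $G$. Next, $\mu(\delta)=\nu_j\mu^\pm$, where $\mu^\pm$ is the index of the loop of planes $TL^\pm$ along $\gamma_j$. These two loops correspond to two everywhere distinct line fields in the oriented plane bundle $(T\gamma_j)^\omega/T\gamma_j$. Turning one positively to the other is a homotopy, so $\mu^+=\mu^-$.

2. *The monodromies agree.* Continue the standard basis $(e_k)$ once around $\gamma_j$, in the direction of $\mathcal X_p$. The result is again a standard basis at $m$. By Lemma 2.5, there is one WKB constant $\rho$ such that, for all $k$,
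$$e_k\mapsto\rho\,e_k\ \ \text{(direct case)},\qquad e_k\mapsto\rho\,e_{\bar k}\ \ \text{(reverse case)}. \tag{12}$$
So the monodromy is $\rho^{\nu_j}$ on every adjacent cylinder. This proves the first assertion.

3. *In the reverse case, $\rho=e^{i\pi\epsilon_1/h}$.* Only the sign is in doubt, so it suffices to work at leading order. Continue $e_1$ along the half orbit from $z\in I_1$ to $z'\in I_2$, compare it with $e_2$, and let $z\to m$. The difference of the phases tends to $\int_{\gamma_j}\alpha=\frac12\int_\delta\alpha$. We have $w(z)/w(z')\to1$, and $|y(z)/y(z')|\to1$ by Proposition 1.2. By (7) and (b), the ratio of the symbols therefore tends to $\exp i\big(\frac12\int_\delta\kappa+\frac\pi2\mu^+\big)$. Since $\mu^+=\frac12\mu(\delta)$, the sign is as claimed.

4. *Existence.* If $u$ is a solution near an orbit, or near $\Lambda$, then $(e^{2\pi i\epsilon_1/h}-1)u$ vanishes at the regular points. By Proposition 2.3 it vanishes at the critical points as well. So (11) holds if $u$ is non-trivial.

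Conversely, assume (11). The monodromy is then trivial on each cylinder. A solution near $\gamma_j$ is a germ at $m$ invariant under (12). In the direct case $\rho=1$ and every germ is invariant. In the reverse case $\rho=(-1)^n$, and the invariant germs are those with $x_{\bar k}=(-1)^nx_k$. They form a free module of rank 1. ∎

### 2.3 The abstract Bohr–Sommerfeld rules

Assume (11). We attach a generator of $\mathfrak L$ to each half-edge at each vertex of $G$.

- At a direct vertex we take $e_1,\dots,e_4$. By (12), each is single-valued on its cylinder.
- At a reverse vertex we take $e_u$ and $e_s$. Here $e_u$ is $e_1$ on $I_1$ and $(-1)^ne_2$ on $I_2$, while $e_s$ is $i^ne_3$ on $I_3$ and $i^{-n}e_4$ on $I_4$. By (12), both are single-valued.

For the pair $x_ue_u$, $x_se_s$, condition (5) becomes $x_s=\mathcal C_jx_u$, where
$$\mathcal C_j=i^{-n}\big(\zeta^++(-1)^n\zeta^-\big)=\sqrt{\frac2{\pi h}}\;\Gamma(\beta)\,h^\beta\cos\frac{\pi(\beta+n)}2 .$$

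Identifying the chosen generators at each vertex defines a local system $\bar{\mathfrak L}$ of rank 1 on $G$. It is independent of all choices, by Lemma 2.5. For a loop $c$ in $G$, let $\mathbf{hol}(c)$ be the factor acquired by a generator of $\bar{\mathfrak L}$ continued along $c$.

**Definition (The singular invariants).** A *turn* is a short path through a point $m\in\gamma_j$, smooth and transverse to $\gamma$ on each side of $m$, going from a branch $I_k$ to an adjacent branch $I_l$. Its sign is $s=+1$ if $l$ follows $k$ in the cyclic order $(1,3,2,4)$, and $s=-1$ otherwise. Up to homotopy, every loop $c$ in $\Lambda$ is made of turns and regular arcs.

1. On regular arcs, $\tilde\kappa=\kappa$. For a turn from $A\in L^-$ to $B\in L^+$, let $z_\pm\in L^\pm$ tend to $m$ along the path, and put
$$\int_A^B\tilde\kappa=\lim\Big(\int_A^{z_-}\kappa+\int_{z_+}^B\kappa+\epsilon^{(0)}_{2,j}\ln\big|\omega(z_--m,\,z_+-m)\big|\Big).$$
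The differences may be taken in any chart. The opposite turn gets the opposite value.

2. Push each turn to a nearby regular fibre $\{H_1=0,\ H_2=t\}$, in the quadrant between its two branches. The tangent planes along $c$ then define a loop of Lagrangian planes, of index $\mu(c)$. Put
$$\tilde\mu(c)=\mu(c)+\sum_{\text{turns}}s\,\big(\tfrac12+(\nu_j-1)\,n\big).$$

**Proposition 2.7.** *There are classes $\theta_k\in H^1(\Lambda,\mathbb C)$, $k\geq2$, such that, for every loop $c$ in $\Lambda$ with projection $\bar c$ in $G$,*
$$\mathbf{hol}(\bar c)=\exp i\Big(\frac1h\int_c\alpha+\int_c\tilde\kappa+\frac\pi2\,\tilde\mu(c)+\sum_{k\ge2}h^{k-1}\theta_k(c)\Big).$$

*Proof.* First identify $e_1,\dots,e_4$ at every critical point, without the powers of $i^n$. By Lemma 2.5 this gives a local system of rank 1 on $\Lambda$, whose transition constants are WKB constants. Its monodromy along $c$ is thus a WKB constant. It depends multiplicatively on the homotopy class of $c$, which gives the $\theta_k$. To find the first two terms we follow the phase and the symbol along $c$.

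The phase is continuous through each turn, by Lemma 2.4. So it increases by $\int_c\alpha$.

Along a regular arc, the symbol is transported in the Maslov bundle and multiplied by $e^{i\int\kappa}$. Consider now a turn from $A\in L^-$ to $B\in L^+$; the opposite turn gives the inverse factors. In an adapted chart, $|\omega(z_--m,z_+-m)|=|y(z_+)\eta(z_-)|$. So (9) shows that the limit defining $\tilde\kappa$ exists, and that
$$\int_A^B\tilde\kappa=-i\,[\log w]_A^B+\epsilon^{(0)}_{2,j}\ln|y(B)\,\eta(A)| .$$
By (7), the scalar part of the symbol is therefore multiplied by $e^{i\int_A^B\tilde\kappa}$, and the frame $\mathfrak m^-$ is replaced by $\mathfrak m^+$.

The nearby fibre is $\{\xi=0,\ \sigma y\eta=t\}$. Its slope $d\eta/dy$ has the sign of $-y\eta$. This sign is $s$: it is $-1$ for the turns $3\to1$ and $4\to2$, and $+1$ for $3\to2$ and $4\to1$. By (6), replacing $\mathfrak m^-$ by $\mathfrak m^+$ is flat transport along this fibre, multiplied by $e^{is\pi/4}$.

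Finally, at a reverse vertex $\bar{\mathfrak L}$ sends $e_s$ to $e_u$. In each of the four cases just listed, this means that it sends $e_k$ to $i^{sn}e_l$. The product of all these factors is the stated formula. ∎

Let $G$ have $p$ vertices of degree 4 and $q$ of degree 2. It has $2p+q$ edges, so its first Betti number is $p+1$. Cut $p+1$ edges in the middle so as to obtain a tree, which has $3p+q+1$ edges. On this tree $\bar{\mathfrak L}$ has a generator $(u_E)$, indexed by the edges $E$.

**Theorem 2.8 (The second rule).** *Assume (11). Write a solution of (3) near $\Lambda$ as $x_Eu_E$ on each edge $E$ of the tree. This identifies $\mathfrak L(\Lambda)$ with the module of solutions of the following $3p+q+1$ equations in the $3p+q+1$ unknowns $x_E\in\mathbb C_h$:*

1. *at a vertex $\gamma_j$ of degree 4, with edges $E_1,\dots,E_4$,*
$$\binom{x_{E_3}}{x_{E_4}}=T_j\binom{x_{E_1}}{x_{E_2}};$$
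2. *at a vertex $\gamma_j$ of degree 2, with unstable edge $E_u$ and stable edge $E_s$,*
$$x_{E_s}=\mathcal C_j\,x_{E_u};$$
3. *at a cut with halves $E$ and $E'$, if $c$ is the cycle that runs in the tree from $E$ to $E'$ and closes across the cut,*
$$x_E=\mathbf{hol}(c)\,x_{E'}.$$

*In particular, (3) has a non-trivial solution near $\Lambda$ if and only if (11) holds and this linear system has a non-trivial solution.*

*Proof.* By Theorem 2.6, the solutions over an edge $E$ are the multiples of $u_E$. At each vertex, the $u_E$ are the chosen generators, up to a common unit. By Proposition 2.3, equation 1 or 2 thus holds exactly when the $x_Eu_E$ extend to a germ at a point of $\gamma_j$. This germ is determined by its restrictions, which are single-valued. So it is invariant under continuation along $\gamma_j$, and it defines a unique solution near the whole circle.

At a cut, $u_{E'}$ is the continuation of $u_E$ along $c$, so $u_{E'}=\mathbf{hol}(c)\,u_E$. Hence $x_Eu_E$ and $x_{E'}u_{E'}$ agree there exactly when equation 3 holds. ∎

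*Remark.* The proof describes every solution. It is $x_E$ times a WKB state on each cylinder, and it is given by Proposition 2.3 at the critical points.

*Remark.* Suppose that the lower order symbols depend smoothly on a parameter, as they do for $\hat H_i-hE_i$. Each step of Proposition 2.1 is then smooth in the parameter, and the bound in Lemma 2.2 is locally uniform. So all the series above are smooth in the parameter, and all the remainders are locally uniform.

## 3 An example

The following computation is only a check of the signs and of the role of $n$. Take the $1:2$ resonance,
$$H_1=\tfrac12|z_1|^2+|z_2|^2-1,\qquad H_2=\operatorname{Re}(z_1^2\bar z_2),\qquad z_k=x_k+i\xi_k,$$
with Weyl quantisation. The invariants are computed in [CV]. The graph has one reverse vertex and one edge, and the first rule is $1/h=n+\frac32$. The edge lifts to a loop with action $\pi/2$ and $\tilde\mu=n-\frac32$. The sub-principal symbols vanish.

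The second rule is $\mathcal C=\mathbf{hol}$. At leading order it reads
$$\sqrt2\,\cos\big(\tfrac\pi4+\tfrac{n\pi}2\big)=(-1)^n,$$
which holds exactly when $n\equiv0$ or $1\pmod4$.

On the other hand, $\hat H_2$ acts on $\ker\hat H_1$ by a tridiagonal matrix of size $\lfloor n/2\rfloor+1$, with zero diagonal and non-zero entries next to the diagonal. Such a matrix is singular exactly when its size is odd. This again means $n\equiv0$ or $1\pmod 4$.
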